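\documentclass{amsart}
\usepackage{amssymb,stmaryrd,esint}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\tr}[1]{{#1}_{\vert 0}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mfb}{{\mathfrak b}}
\newcommand{\mfE}{{\mathfrak E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\hw}{h_{\rm w}}
\newcommand{\heq}{h_{\rm eq}}
\newcommand{\qi}{q_{\rm i}}
\newcommand{\ui}{u_{\rm i}}
\newcommand{\uh}{\underline{h}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uF}{\underline{F}}
\newcommand{\udelta}{\underline{\delta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
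\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Floating objects and a factorization of the dispersion]{Floating objects in the Boussinesq regime through a factorization of the dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck and Lannes proved that the equations coupling Boussinesq-Abbott waves to a heaving body reduce to a transmission problem, and that this problem is well posed. We give a short proof of their result. The reduction is obtained from two moments of Bernoulli's equation under the body. We then split the dispersive operator into two first order factors and invert only one of them. This requires no boundary condition, and it produces at once the dispersive added mass and an ODE for the whole system. In the resulting unknowns, the estimates that are uniform in the dispersion parameter, linear and nonlinear, derive from a single energy identity.
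\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

A floating body can be included in a depth averaged wave model by constraining the surface elevation beneath it, the pressure on the hull being the corresponding Lagrange multiplier \cite{Lannes}. For a Boussinesq system and a fixed body, Bresch, Lannes and M\'etivier \cite{BLM} turned these equations into a transmission problem, and then into an ODE in a Sobolev space. The case of the Boussinesq-Abbott system and of a body free to move vertically is due to Beck and Lannes \cite{BL}. Their main result comes in three parts: the equivalence with a transmission problem driven by two ODEs, the identification of an added mass created by the dispersion, and local well-posedness with a blow-up criterion (Theorems 3.1, 3.2 and 3.3 of \cite{BL}). They complement it with two estimates that are uniform in the small parameters (Theorems 3.4 and 3.5). Their method has since been used for numerical simulations \cite{BLW}, for axisymmetric bodies \cite{BCM} and for oscillating water columns \cite{Bocchi}.

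\medbreak

The proof in \cite{BL} starts from an elliptic problem for the pressure, from which the force on the body is computed by several integrations by parts involving the slope of the hull. An auxiliary transmission problem is then solved with the Dirichlet and Neumann inverses of the dispersive operator $1-\kappa^2\dx^2$, and its boundary layer is differentiated and inserted in the equations for the body. The uniform estimates require separate controls of $\dt\dx q$ and of the traces of $\dt q$, where $q$ is the discharge.

All these steps can be avoided by means of two observations. Under the body, the Bernoulli head has a known derivative and a known mean, and these give its boundary values. Outside the body, with $y$ the distance to the wall, one has
$$
1-\kappa^2\dy^2=(1-\kappa\dy)(1+\kappa\dy),
$$
and the first factor is invertible on the half-line \emph{without any boundary condition}. Removing it leaves an evolution equation for $w=q+\kappa\dy q$ in which no space derivative appears. Its value at the wall is the added mass formula, and its product with $w$ gives the energy identity.

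\medbreak

The ingredients have precedents. Bernoulli's equation is used under a fixed obstacle in \cite{IL}. The splitting above is the simplest Wiener-Hopf factorization, and the combinations $u\pm\dx u$ are familiar from the Camassa-Holm equation, see for instance \cite{Constantin}. Concluding by the Cauchy-Lipschitz theorem is the strategy of \cite{BLM,BL}. The trace energy of Section \ref{sectunif} and its weights come from \cite{BL}, and the use of the traces as independent unknowns from \cite{BLW}. The contribution of this note is the formulation in terms of $w$ and the shortening of the proofs. No result of these papers is used.

\subsection{Organization of the paper}

The equations are recalled and reduced to a transmission problem in Section \ref{sectreduc} (Theorem \ref{theoreduc}). In Section \ref{sectsolve} we compute the added mass (Theorem \ref{theomass}) and solve the problem (Theorem \ref{theoWP}), which completes the proof of the main result. Section \ref{sectunif}, which is not needed for it, deals with the two uniform estimates. The return to equilibrium problem and the nonlocal transport equations of \cite[Sections 4 and 5]{BL} are not considered.

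\subsection{Notations}

The body lies above $\cI=(-\ell,\ell)$ and the free surface above $\cE=\{\abs{x}>\ell\}$.
\begin{itemize}
\item The traces of $f$ at $\pm\ell$ are $f_\pm$, and $\jump{f}=f_+-f_-$, $\av{f}=\frac12(f_++f_-)$.
\item The mean value of $f$ over $\cI$ is $\fint f$, and a dot is a time derivative.
\item The $L^p$ norm is $\abs{\cdot}_p$, and $\HH^n=H^{n+1}(\cE)\times H^{n+2}(\cE)$.
\item The body is given once and for all, and constants may depend on it.
\end{itemize}

\section{From the wave-structure equations to a transmission problem}\label{sectreduc}

We recall the model in \S\ref{sectmodel} and eliminate the interior region in \S\ref{sectinterior}.

\subsection{The equations}\label{sectmodel}

Let $\eps\in[0,1]$ and $\kappa>0$ be the nonlinearity and dispersion parameters ($\kappa^2=\mu/3$ in \cite{BL}). On $\cE$, the elevation $\zeta$ and the discharge $q$ solve
\begin{equation}\label{ext}
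\begin{cases}
\dt\zeta+\dx q=0,\\
(1-\kappa^2\dx^2)\dt q+\dx F=0,
\end{cases}
\qquad F=\zeta+\eps\Big(\frac{\zeta^2}{2}+\frac{q^2}{h}\Big),\quad h=1+\eps\zeta.
\end{equation}
On $\cI$, the depth is $\hw=\heq(x)+\eps\delta(t)$, where $\heq\in C^1(\overline\cI)$ is even and $\delta$ is the displacement of the body. The discharge $\qi$ and the hydrodynamic pressure $\Pi$ (which is $\Pi_{\rm i}/\eps$ in \cite{BL}) satisfy
\begin{equation}\label{int}
\dx\qi=-\dot\delta,\qquad \dt\qi+\eps\dx\Big(\frac{\qi^2}{\hw}\Big)+\hw\dx\Pi=0,
\end{equation}
and Newton's law reads, for some constant $\tau_{\rm buoy}$,
\begin{equation}\label{newton}
\tau_{\rm buoy}^2\ddot\delta+\delta=\fint\Pi.
\end{equation}
The two regions are coupled at $x=\pm\ell$ by
\begin{equation}\label{coupling}
\qi=q_\pm,\qquad \Pi+\frac\eps2\frac{\qi^2}{\hw^2}-\frac{\kappa^2}{\hw}\dt\dx\qi=B_\pm,
\end{equation}
where $B$, denoted $\zeta+{\mathfrak G}$ in \cite{BL}, is defined on $\cE$ by
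$$
B=\zeta+\frac\eps2\frac{q^2}{h^2}-\frac{\kappa^2}{h}\dt\dx q.
$$
We call a solution \emph{regular} if $(\zeta,q)$ is $C^1$ in time with values in $\HH^0$, $\delta$ is $C^2$, $\qi$ is $C^1$, $\Pi$ and $\dx\Pi$ are continuous, and $\inf h>0$, $\inf\hw>0$ at each time.

\subsection{Elimination of the interior region}\label{sectinterior}

The first equation of \eqref{int} means that $\qi=Q(t)-x\dot\delta$. We set $Z=(Q,\delta,\dot\delta)$ and define, for $s>-\min\heq$,
$$
\alpha(s)=\fint\frac{1}{\heq+s},\qquad \gamma(s)=\fint\frac{x^2}{\heq+s},\qquad \beta=-\frac12\gamma',
$$
$$
\tau(s)^2=\tau_{\rm buoy}^2+\gamma(s)+\frac{\kappa^2}{\heq(\ell)+s}.
$$
Unless otherwise indicated, these smooth functions are evaluated at $s=\eps\delta$.

\begin{theorem}\label{theoreduc}
For regular solutions, \eqref{ext}-\eqref{coupling} is equivalent to \eqref{ext} with the transmission conditions
\begin{equation}\label{trans}
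\av{q}=Q,\qquad \jump{q}=-2\ell\dot\delta,
\end{equation}
and the differential equations
\begin{equation}\label{odes}
\alpha\dot Q+\eps\alpha'\dot\delta Q=-\frac{1}{2\ell}\jump{B},\qquad
\tau^2\ddot\delta+\delta-\eps\beta\dot\delta^2-\frac\eps2\alpha'Q^2=\av{B}.
\end{equation}
\end{theorem}

\begin{proof}
The first condition in \eqref{coupling} is \eqref{trans}. Introduce the velocity $\ui=\qi/\hw$ and the Bernoulli head $\mfb=\Pi+\frac\eps2\ui^2$. Since $\dt\hw+\eps\dx\qi=0$, the second equation of \eqref{int} and Newton's law can be written
$$
\dx\mfb=-\dt\ui,\qquad \fint\mfb=\tau_{\rm buoy}^2\ddot\delta+\delta+\frac\eps2\fint\ui^2.
$$
Whatever $Q$ and $\delta$, they are satisfied by exactly one function $\mfb$, hence by exactly one pressure. As $\hw$ is even,
$$
\fint\ui=\alpha Q,\qquad \fint x\ui=-\gamma\dot\delta,\qquad \fint\ui^2=2\beta\dot\delta^2-\alpha'Q^2,
$$
so that the boundary values of this function are given by
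\begin{align*}
\frac{1}{2\ell}\jump{\mfb}&=\fint\dx\mfb=-\frac{d}{dt}(\alpha Q),\\
\av{\mfb}&=\fint\dx(x\mfb)=\fint\mfb+\frac{d}{dt}(\gamma\dot\delta)
=(\tau_{\rm buoy}^2+\gamma)\ddot\delta+\delta-\eps\beta\dot\delta^2-\frac\eps2\alpha'Q^2.
\end{align*}
The only equation left is the second condition in \eqref{coupling}, namely $\mfb_\pm+\kappa^2\ddot\delta/\hw(\ell)=B_\pm$. Its jump and its average are the two equations \eqref{odes}.
\end{proof}

\section{Resolution of the transmission problem}\label{sectsolve}

We write the problem on a half-line in \S\ref{sectfold} and factorize the dispersion in \S\ref{sectfact}. The added mass and the well-posedness follow in \S\ref{sectmass} and \S\ref{sectODE}.

\subsection{Reduction to the half-line}\label{sectfold}

From now on, $\zeta$ and $q$ are identified with the $\RR^2$-valued functions of $y>0$
$$
\big(\zeta(\ell+y),\zeta(-\ell-y)\big)\quad\mbox{ and }\quad\big(q(\ell+y),-q(-\ell-y)\big).
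$$
Products and quotients are taken componentwise, and $\tr f$ is the trace at $y=0$. The system \eqref{ext} and the definition of $B$ are unchanged, with $\dy$ in place of $\dx$. With $e_\pm=(1,\pm1)$, the conditions \eqref{trans} become
$$
\tr q=v,\quad\mbox{ where }\quad v:=Qe_--\ell\dot\delta e_+.
$$
Since $\tr B=\av{B}e_++\frac12\jump{B}e_-$, the equations \eqref{odes} become
\begin{equation}\label{odev}
A\dot v+\tr B=\delta e_+-\eps N,\qquad N=\big(\beta\dot\delta^2+\tfrac12\alpha'Q^2\big)e_++\ell\alpha'\dot\delta Q\,e_-,
\end{equation}
where $A=A(\eps\delta)$ is the symmetric positive definite matrix defined by $Ae_+=\ell^{-1}\tau^2e_+$ and $Ae_-=\ell\alpha e_-$.

\subsection{Factorization of the dispersive operator}\label{sectfact}

The two factors of $1-\kappa^2\dy^2$ behave differently on $\RR^+$, because $e^{-y/\kappa}$ is square integrable and $e^{y/\kappa}$ is not.

\begin{lemma}\label{lemfact}
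For all $k\in{\mathbb N}$, the mappings $\varphi\mapsto\varphi-\kappa\varphi'$ and $\varphi\mapsto(\varphi+\kappa\varphi',\tr\varphi)$ are isomorphisms from $H^{k+1}(\RR^+)$ onto $H^k(\RR^+)$ and $H^k(\RR^+)\times\RR$ respectively. The inverse of the first one is
$$
Sf(y)=\int_0^\infty e^{-s}f(y+\kappa s)\,{\rm d}s.
$$
\end{lemma}

\begin{proof}
The only $L^2$ solution of $\varphi-\kappa\varphi'=f$ is $Sf$, and the solutions of $\varphi+\kappa\varphi'=f$ are $\tr\varphi e^{-y/\kappa}+\int_0^{y/\kappa}e^{-s}f(y-\kappa s)\,{\rm d}s$. Both integrals are bounded in $L^2$ by $\abs{f}_2$, and the derivatives of $\varphi$ are read from the equations.
\end{proof}

Let $w=q+\kappa\dy q$. From $F=(1-\kappa\dy)SF$ we get
$$
(1-\kappa^2\dy^2)\dt q+\dy F=(1-\kappa\dy)(\dt w+\dy SF),\qquad \kappa\dy SF=SF-F.
$$
Therefore, whenever $\dt q\in H^1$ and $F,\rho\in L^2$,
\begin{equation}\label{key}
(1-\kappa^2\dy^2)\dt q+\dy F=\rho\quad\Longleftrightarrow\quad \kappa\dt w=F-SF+\kappa S\rho.
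\end{equation}
The source $\rho$ is zero in this section.

\subsection{The dispersive added mass}\label{sectmass}

The term $\tr B$ in \eqref{odev} contains $\dt\dy q$, and so depends implicitly on $\dot v$. The identity \eqref{key} makes this dependence explicit.

\begin{theorem}\label{theomass}
In Theorem \ref{theoreduc}, one can replace \eqref{odes} by
\begin{equation}\label{mass}
\cM\dot v+\tr H=\delta e_+-\eps N,\qquad H=\frac1h\Big(SF+\frac\eps2\Big(\zeta^2-\frac{q^2}{h}\Big)\Big),
\end{equation}
where $\cM=A+\kappa\,{\rm diag}(1/h_+,1/h_-)$ is symmetric and positive definite.
\end{theorem}

\begin{remark}
The scalar products of \eqref{mass} with $\frac1{2\ell}e_-$ and $-\frac12e_+$ are the two equations of \cite[Theorem 3.2]{BL}. Indeed $\tr{(SF)}$ is the quantity written $(R_1F)_\pm$ there, and the matrix acting on $(\dot Q,\ddot\delta)$ is
$$
\begin{pmatrix}
\alpha+\frac\kappa\ell\av{\frac1h}&-\frac\kappa2\jump{\frac1h}\\[2pt]
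-\frac\kappa2\jump{\frac1h}&\tau^2+\kappa\ell\av{\frac1h}
\end{pmatrix}.
$$
It is congruent to $\cM$, hence invertible.
\end{remark}

\begin{proof}
By definition, $hB=F-\kappa^2\dt\dy q+\frac\eps2(\zeta^2-q^2/h)$, and \eqref{key} states that $F-\kappa^2\dt\dy q=\kappa\dt q+SF$. Thus $B=\frac\kappa h\dt q+H$, which we evaluate at $y=0$ and insert in \eqref{odev}.
\end{proof}

\subsection{Well-posedness}\label{sectODE}

As in \cite[Theorem 3.3]{BL}, we allow arbitrary initial data by imposing only the time derivative of \eqref{trans},
\begin{equation}\label{dtrans}
\dt\tr q=\dot v.
\end{equation}

\begin{theorem}\label{theoWP}
Let $n\in{\mathbb N}$, $\eps\in[0,1]$ and $\kappa>0$. Let $(\zeta^{\rm in},q^{\rm in})\in\HH^n$ and $Z^{\rm in}\in\RR^3$ satisfy $\inf h^{\rm in}>0$ and $\inf\hw^{\rm in}>0$. Then \eqref{ext}, \eqref{mass}, \eqref{dtrans} has a unique maximal solution $(\zeta,q,Z)\in C^1([0,T^*);\HH^n\times\RR^3)$ with these data and with positive depths. It is $C^\infty$ in time with values in this space, and if $T^*<\infty$ then
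\begin{equation}\label{blowup}
\limsup_{t\to T^*}\Big[\big\vert(\zeta,q,\tfrac1h)\big\vert_\infty+\abs{\dot\delta}+\abs{Q}+\big\vert\tfrac1{\hw}\big\vert_\infty\Big]=\infty.
\end{equation}
If the data satisfy \eqref{trans}, it provides the unique regular solution of the wave-structure equations \eqref{ext}-\eqref{coupling}.
\end{theorem}

\begin{proof}
{\bf Step 1.} Local existence. The condition \eqref{dtrans} means that $\tr q=v+d$, for a constant $d$ fixed by the data. We take as unknown
$$
Y=(\zeta,w,v,\delta)\in H^{n+1}\times H^{n+1}\times\RR^2\times\RR.
$$
By Lemma \ref{lemfact}, $q\in H^{n+2}$ is a continuous affine function of $(w,v)$. By \eqref{key}, the problem is equivalent to
\begin{equation}\label{ODE}
\begin{aligned}
\kappa\dt\zeta&=q-w,&\qquad \dot v&=\cM^{-1}(\delta e_+-\eps N-\tr H),\\
\kappa\dt w&=F-SF,&\qquad \dot\delta&=-\tfrac1{2\ell}\,v\cdot e_+.
\end{aligned}
\end{equation}
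The space $H^{n+1}$ is an algebra on which $S$ and the trace are bounded. The right-hand sides are therefore smooth functions of $Y$ on the open set where $\inf h>0$ and $\inf\hw>0$, and the Cauchy-Lipschitz theorem gives a unique maximal solution, smooth in time. When $d=0$, Theorems \ref{theoreduc} and \ref{theomass} give the last assertion.

\noindent
{\bf Step 2.} Blow-up criterion. Suppose that $T^*<\infty$ and that the bracket in \eqref{blowup} is bounded. Then $\delta$ is bounded, and so are $\cM^{-1}\leq A^{-1}$, $N$ and, since $\abs{SF}_\infty\leq\abs{F}_\infty$, also $\tr H$. Recall Moser's inequality \cite[Chapter 13, \S3]{Taylor}: if $\Phi$ is smooth and $\Phi(0)=0$, then $\abs{\Phi(U)}_{H^k}\leq C(\abs{U}_\infty)(1+\abs{U}_{H^k})$. It applies to $F$ as a function of $(\zeta,q)$, because $h$ stays away from zero. Hence $\Vert\dot Y\Vert\leq C(1+\Vert Y\Vert)$, and $Y$ and $\dot Y$ are bounded by Gronwall's lemma. So $Y$ has a limit at $T^*$, at which the depths are still bounded from below. This contradicts maximality.
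\end{proof}

\section{Uniform estimates}\label{sectunif}

In this section $\eps,\kappa\in(0,1]$. We treat the linearized equations in \S\ref{sectlin}, and obtain the nonlinear estimate as a particular case in \S\ref{sectnonlin}. The dependence on $\kappa$ is tracked by expanding $\abs{\varphi\pm\kappa\varphi'}_2^2$, with $\varphi=q$ and $\varphi=Sf$, which gives
\begin{equation}\label{squares}
\abs{q}_2^2+\kappa^2\abs{\dy q}_2^2=\abs{w}_2^2+\kappa\abs{\tr q}^2,\qquad
\abs{Sf}_2^2+\kappa\abs{\tr{(Sf)}}^2\leq\abs{f}_2^2.
\end{equation}

\subsection{The linearized equations and the hidden regularity}\label{sectlin}

Consider on $\cE$
\begin{equation}\label{lin}
\dt\zeta+\dx q=0,\qquad (1-\kappa^2\dx^2)\dt q+a\dx\zeta+2\eps u\dx q=\eps f,
\end{equation}
with the transmission conditions \eqref{trans} and
\begin{equation}\label{linodes}
\begin{aligned}
\alpha(\eps\udelta)\dot Q+\eps{\bf b}_1\cdot Z&=-\tfrac1{2\ell}\jump{\uB}+\eps g_1,\\
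\tau(\eps\udelta)^2\ddot\delta+\delta+\eps{\bf b}_2\cdot Z&=\av{\uB}+\eps g_2,
\end{aligned}
\end{equation}
where, at $x=\pm\ell$,
$$
\uB=\frac{1}{\uh}\big(a\zeta+\eps uq-\kappa^2\dt\dx q\big)+\eps\kappa^2\big(c_2\zeta+\dt(c_1\zeta)\big).
$$
The coefficients $\uh,a,u$ are $C^1$ on $\RR^+\times\overline\cE$. The functions of time $\udelta$ and $(c_1)_\pm$ are $C^1$, while ${\bf b}_j$, $(c_2)_\pm$ and $g_j$ are continuous, and $f\in C(\RR^+;L^2)$. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
K_0^{-1}\leq\uh,\ a,\ \heq+\eps\udelta\leq K_0,\qquad \abs{\nabla_{t,x}(\uh,a)}\leq\eps K,\\
\abs{(u,\dx u,\dot\udelta,{\bf b}_1,{\bf b}_2,c_1,c_2)}\leq K.
\end{gathered}
\end{equation}

We pass to the half-line, treating $u$ and $f$ like $q$, and set
$$
\uF=a\zeta+2\eps uq,\qquad P=S\uF,\qquad r=f+\eps^{-1}(\dy a)\zeta+2(\dy u)q.
$$
By \eqref{key} with $\rho=\eps r$, the system \eqref{lin} is equivalent to
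\begin{equation}\label{L1}
\kappa\dt\zeta=q-w,\qquad \kappa\dt w=\uF-P+\eps\kappa Sr.
\end{equation}
For regular solutions, the traces $\eta=\tr\zeta$ and $\omega=\tr w$ therefore solve
\begin{equation}\label{L2}
\kappa\dot\eta=v-\omega,\qquad \kappa\dot\omega=\tr a\eta+\tr{(2\eps uq-P+\eps\kappa Sr)}.
\end{equation}
As in Theorem \ref{theomass}, \eqref{L1} gives $\uF-\kappa^2\dt\dy q=\kappa\dt q+P-\eps\kappa Sr$. With
$$
\cM=A(\eps\udelta)+\kappa\,{\rm diag}(1/\uh_+,1/\uh_-),\qquad p=\cM v+\eps\kappa^2c_1\eta,
$$
the equations \eqref{linodes} thus become
\begin{equation}\label{L3}
\dot p+\tr{(P/\uh)}=\delta e_++\eps\Gamma,\qquad \dot\delta=-\tfrac1{2\ell}\,v\cdot e_+,
\end{equation}
where
$$
\Gamma=\eps^{-1}\dot\cM v+\tr{\Big(\frac{uq+\kappa Sr}{\uh}\Big)}-\kappa^2c_2\eta+({\bf b}_2\cdot Z-g_2)e_+-\ell({\bf b}_1\cdot Z-g_1)e_-.
$$
If $\eta$ and $\omega$ are regarded as unknowns, \eqref{L1}-\eqref{L3} makes sense for $\zeta,w\in L^2$, and this is how the problem is understood at that regularity. The augmented energy of \cite{BL} is
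$$
\mfE_{\rm augm}=\abs{Z}^2+\abs{(\zeta,q,\kappa\dx q)}_2^2+\eps\kappa^3\abs{\eta}^2+\eps\kappa^5\abs{\dot\eta}^2.
$$

\begin{theorem}\label{theolin}
For all data in $L^2\times H^1\times\RR^3$ satisfying \eqref{trans}, and all initial values of $(\eta,\dot\eta)$, the linear problem has a unique solution $(\zeta,q,Z)\in C^1(\RR^+;L^2\times H^1\times\RR^3)$, $\eta\in C^2(\RR^+)$. If $(\zeta^{\rm in},q^{\rm in})\in\HH^0$ and $(\eta,\dot\eta)(0)$ is the trace of $(\zeta^{\rm in},-\dx q^{\rm in})$, then $(\zeta,q)\in C^1(\RR^+;\HH^0)$ and $\eta=(\zeta_+,\zeta_-)$ for all times. Moreover, there are $C_0=C_0(K_0)$ and $C=C(K_0,K)$ such that, if $\eps\kappa C<1$,
$$
\mfE_{\rm augm}(t)\leq C_0\Big[\mfE_{\rm augm}(0)+\eps C\int_0^t\big(\abs{f}_2^2+\abs{(g_1,g_2)}^2\big)\Big]e^{\sqrt\eps Ct}\qquad(t\geq0).
$$
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{BL} is the case $\uh=1+\eps\underline\zeta$, $u=\underline q/\uh$, $a=\uh-\eps^2u^2$. We have made explicit three points that are absent from its statement but on which its proof also relies. The bound on $\dt a$, which involves $\dt\underline q$, is used to differentiate the energy. Two-sided bounds on the depths are used to compare this energy with $\mfE_{\rm augm}$. Finally, the initial traces must be given for $\mfE_{\rm augm}(0)$ to be defined when $\zeta^{\rm in}$ is only in $L^2$.
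\end{remark}

\begin{proof}
{\bf Step 1.} Well-posedness. The system \eqref{L1}-\eqref{L3} is a linear ODE for $(\zeta,w,\eta,\omega,p,\delta)\in L^2\times L^2\times\RR^7$, whose coefficients are bounded operators, strongly continuous in time. It therefore has a unique global solution. The same is true of \eqref{L1}, \eqref{L3} with $\eta=\tr\zeta$ in $H^1\times H^1\times\RR^3$. The traces of this second solution satisfy \eqref{L2}, so the two solutions coincide when their data do.

\noindent
{\bf Step 2.} The energy identity. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $K_0$ and $K$. Let
$$
\cN=\abs{(\zeta,w)}_2+\abs{Z},\qquad X=\kappa^{3/2}\abs{(\eta,\omega)},\qquad \sigma=\abs{f}_2+\abs{(g_1,g_2)},
$$
and $\tilde v=\cM^{-1}p$. From \eqref{squares} and \eqref{hyp} we have
\begin{equation}\label{bounds}
\begin{gathered}
\abs{(q,P)}_2+\kappa^{1/2}\abs{\tr P}\lesssim\cN,\qquad \abs{Sr}_2+\kappa^{1/2}\abs{\tr{(Sr)}}\lesssim\cN+\sigma,\\
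\abs{\dot\cM}\lesssim\eps,\qquad \abs{\tilde v-v}\lesssim\eps\kappa^{1/2}X,\qquad \abs{\Gamma}\lesssim\cN+\sigma+X.
\end{gathered}
\end{equation}
Write \eqref{L1} as $\dt\zeta=-\dy q$ and $\dt w=-\dy P+\eps Sr$. Since $\uF=P-\kappa\dy P$ and $w=q+\kappa\dy q$, the terms containing $\kappa$ cancel in $\uF\dy q+w\dy P=\dy(qP)$. Hence
$$
a\zeta\dt\zeta+w\dt w+\dy(qP)=\eps u\dy(q^2)+\eps wSr.
$$
We divide by $\uh$, add the two components and integrate by parts; the boundary term coming from $\dy(qP)$ is $-v\cdot\tr{(P/\uh)}$. Adding the scalar product of the first equation of \eqref{L3} with $\tilde v$, we find that
$$
\mfE=\frac12\sum_\pm\int_0^\infty\frac{a\zeta^2+w^2}{\uh}+\frac12\,p\cdot\cM^{-1}p+\ell\delta^2
$$
satisfies
$$
\dot\mfE=(\tilde v-v)\cdot\big(\delta e_+-\tr{(P/\uh)}\big)+\eps\tilde v\cdot\Gamma-\tfrac12\tilde v\cdot\dot\cM\tilde v+O\big(\eps\cN(\cN+\sigma)\big).
$$
By \eqref{bounds}, this yields
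\begin{equation}\label{dE}
\dot\mfE\lesssim\eps(\cN+\eps X)(\cN+\sigma+X).
\end{equation}
If $c_1=c_2=0$, then $\tilde v=v$ and $\Gamma$ does not contain $\eta$, so that \eqref{dE} holds with $0$ in place of $X$.

\noindent
{\bf Step 3.} The traces. Let $\mfE_{\rm tr}=\frac12\kappa^3\sum_\pm(\tr a\eta^2+\omega^2)$. When it is differentiated with \eqref{L2}, the terms $\tr a\eta\omega$ cancel, and \eqref{bounds} gives $\dot\mfE_{\rm tr}\lesssim X(\eps X+\cN+\eps\sigma)$. Since $\eps\cN X\leq\sqrt\eps(\cN^2+\eps X^2)$, we obtain
$$
\frac{d}{dt}(\mfE+\eps\mfE_{\rm tr})\lesssim\sqrt\eps\,(\cN^2+\eps X^2)+\eps\sigma^2.
$$
By \eqref{bounds}, $\abs{\tilde v-v}^2\leq(\eps\kappa C)\,\eps X^2$. If $\eps\kappa C<1$, the quantities $\mfE+\eps\mfE_{\rm tr}$ and $\cN^2+\eps X^2$ are thus comparable, with constants depending only on $K_0$. The latter is comparable to $\mfE_{\rm augm}$, by \eqref{squares} and because $\omega=v-\kappa\dot\eta$. Gronwall's lemma concludes the proof.
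\end{proof}

\subsection{The nonlinear equations}\label{sectnonlin}

The nonlinear problem is itself of the form \eqref{lin}-\eqref{linodes}, with $c_1=c_2=0$. This gives \cite[Theorem 3.4]{BL}, where the infimum of $1/h$ is to be read as a supremum.

\begin{theorem}\label{theocond}
Consider a regular solution of \eqref{ext}, \eqref{trans}, \eqref{odes} on $[0,T]$ and let
$$
\Lambda(t)=\big\vert\tfrac1h\big\vert_\infty+\big\vert\tfrac1{\hw}\big\vert_\infty+\abs{(\zeta,q,\kappa\dx q)}_2+\abs{Z}.
$$
Assume that $\Lambda(0)\leq M_0$ and that $\abs{(\zeta,q)}_{W^{1,\infty}(\cE)}\leq M$ on $[0,T]$. Then there are $T_1=T_1(M_0,M)>0$ and $C(M_0)$, independent of $\eps$ and $\kappa$, such that $\Lambda(t)\leq C(M_0)$ for $0\leq t\leq\min\{T,T_1/\eps\}$.
\end{theorem}

\begin{proof}
We decrease $T_1$ whenever needed. By \eqref{trans}, $\abs{Q}\leq M$ and $\ell\abs{\dot\delta}\leq M$. Hence $\abs{\dt\hw}\leq\eps M/\ell$, and also $\abs{\dt h}=\eps\abs{\dx q}\leq\eps M$. It follows that $1/h$, $1/\hw$ and $\hw$ are bounded by $C(M_0)$ for $\eps t\leq T_1$. The solution satisfies \eqref{lin}-\eqref{linodes} with
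$$
\uh=a=h,\qquad u=\frac{q}{2h},\qquad f=-2(\dx u)q,\qquad \udelta=\delta,\qquad c_j=g_j=0,
$$
${\bf b}_1=(\alpha'\dot\delta,0,0)$ and ${\bf b}_2=-(\frac12\alpha'Q,0,\beta\dot\delta)$. These coefficients obey \eqref{hyp} with constants depending on $M_0$ and $M$. They are Lipschitz in $x$, which is all that Step 2 above requires. Since $\sigma\lesssim\cN$, \eqref{dE} gives $\dot\mfE\leq\eps C(M_0,M)\mfE$, and so $\mfE(t)\leq2\mfE(0)\leq C(M_0)$. This bounds $\abs{\zeta}_2$, $\abs{Z}$ and $\abs{w/\sqrt h}_2$ by $C(M_0)$.

It remains to remove the weight without making the constant depend on $M$. The set $\{h(t,\cdot)>2\}$ has measure at most $\eps^2\abs{\zeta}_2^2$, and $\dt w=-S\dy F$ is bounded pointwise by $C(M_0,M)$. Therefore
$$
\abs{w}_2\leq\sqrt2\,\abs{w/\sqrt h}_2+\abs{w^{\rm in}}_2+C(M_0,M)\,\eps t\,\abs{\zeta}_2\leq C(M_0),
$$
and \eqref{squares} gives the bound on $\abs{(q,\kappa\dx q)}_2$.
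\end{proof}

\end{document}
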